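# Inviscid Damping and Enhanced Dissipation without Regularity near Couette and Pipe Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes equations with Navier boundary conditions near Couette flow in the channel $\mathbb R\times[-1,1]$ and, in the axisymmetric swirl-free class, near Hagen–Poiseuille flow in an infinite pipe. The vorticity perturbation (divided by the radius, in the pipe) is integrable, opposes the laminar vorticity, and is bounded by a universal constant. No derivatives, support conditions or smallness relative to the viscosity $\nu$ are required. We prove three nonlinear results:

1. The velocity perturbation tends to zero uniformly in $\nu\in[0,1]$, at an algebraic rate for localized data.
2. The vorticity is dissipated by time $\nu^{-3/5}$ in the channel and $\nu^{-3/4}$ in the pipe, long before the diffusive time $\nu^{-1}$.
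3. The inviscid limit holds in the energy norm uniformly for $0\le t<\infty$.

All three fail if either the sign condition or the amplitude bound is dropped.

## 1 Introduction

Both problems can be written on a strip $\Omega=\mathbb R\times I$ as

$$
\begin{aligned}
&\partial_t\omega+(y+\psi_y)\,\omega_x-\psi_x\,\omega_y=\nu\big(\omega_{xx}+(a\omega)_{yy}\big),\qquad \omega|_{t=0}=\omega_{\rm in},\\
&-\psi_{yy}-a^{-1}\psi_{xx}=\omega,\qquad \psi|_{\partial\Omega}=0,\qquad a\omega|_{\partial\Omega}=0\ \text{ if }\nu>0 .
\end{aligned}\tag{1.1}
$$

Let $d$ be the dimension of the physical cross-section.

- **The channel** ($d=1$). Here $I=(-1,1)$ and $a=1$. The velocity is $(y,0)+u$, with $u=(\psi_y,-\psi_x)$ and $\operatorname{curl}u=\omega$.
- **The pipe** ($d=2$). Here $y=r^2\in I=(0,1)$ and $a=4y$. In the frame of the centerline, the velocity is $r^2e_x+u$, with $u=\psi_ye_x-\frac{\psi_x}{2r}e_r$ and $\operatorname{curl}u=2r\omega\,e_\theta$.

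The boundary condition says that the wall vorticity keeps its laminar value. In both cases the laminar flow has vorticity $-1$ in the normalization of $\omega$. Our assumptions on the data are

$$
\omega_{\rm in}\in L^1(\Omega),\qquad 0\le\omega_{\rm in}\le M_0,\tag{1.2}
$$

where $M_0$ is a universal constant. They allow vortex patches, data touching the walls, and arbitrarily large mass and energy.

### 1.1 Stability uniformly in the viscosity

Bedrossian, He, Iyer and Wang [3] proved uniform inviscid damping, enhanced dissipation and a long-time inviscid limit near Couette flow in $\mathbb T\times[-1,1]$, with the boundary condition above. Their perturbations have size independent of $\nu$, but are Gevrey regular and supported away from the walls. The pseudo-Gevrey smoothing estimates of [2] were developed to propagate that regularity. These works build on [4, 5, 14]. In periodic domains a regularity assumption cannot simply be dropped [11, 16].

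In the infinite channel, the known viscous theorems need data that shrink with $\nu$. Arbon and Bedrossian [1] treat size $\nu^{1/2}$, up to a logarithm. Chen, Li and Miao [9] reach $\nu^{1/3}$ with three derivatives. For the high Reynolds number theory of the pipe with no-slip walls, see [10, 20].

The closest earlier work is that of Guo and Luo [12] on the Euler equations in the infinite channel (see also [13]). They proved, without a rate, that $u(t)\to0$ under (1.2). They also found small data of the other sign that do not damp.

We show that all three phenomena of [3] occur, at a size independent of $\nu$, for data with no regularity. To our knowledge, the result for the pipe is new even when $\nu=0$.

**Theorem 1.1 (Informal version).** *Under (1.2), Couette flow and Hagen–Poiseuille flow are asymptotically stable uniformly in $\nu\ge0$. The vorticity is dissipated at an enhanced rate, and the Navier–Stokes velocity converges to the Euler velocity uniformly for all time.*

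The precise statement is Theorem 2.1.

**Remark 1.2.** Theorem 1.1 does not contain the theorem of [3]. That theorem concerns a periodic channel and both signs, and it gives the linear rates and convergence of the vorticity. We do not treat periodic domains or no-slip walls, and we do not claim that our exponents are optimal. In the channel, the best dissipation exponent under (1.2) lies between $1/2$ and $3/5$; see Theorem 2.2.

### 1.2 Ingredients of the proof

**Inspiration from free transport.** Under $\partial_t\omega+y\omega_x=0$, two particles overtake each other at most once. Hence, for $\omega\geq0$, the bounded quantity

$$\iint \operatorname{sgn}(x-x')\,(y-y')\,\omega(x,y)\,\omega(x',y')$$

increases. Its derivative measures the spread of $\omega$ across each cross-section. This is Bony's functional [7], a kinetic relative of the interaction Morawetz estimates [19].

**The nonlinear problem.** Four ingredients carry this over to (1.1).

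- *Repulsion.* The vertical velocity of positive vorticity pushes particles apart in $x$. Guo and Luo [12] used this sign in a one-particle functional that follows a moving observer. In the two-particle functional it leads to a global space-time bound.
- *The horizontal velocity.* This term has no sign, and $u$ need not be Lipschitz. We absorb it with a mixed-norm elliptic estimate, which also holds at the axis of the pipe.
- *Dissipation without mixing estimates.* The space-time bound forces the vorticity to be thin in $y$ on average. Nash's inequality [17] on each cross-section converts thinness into dissipation. No derivative of the solution is propagated.
- *No late bursts.* A time-integrated bound allows the velocity to return at $\nu$-dependent times. We exclude this with a pseudo-conformal functional of the type used for Vlasov–Poisson [15, 18]. A related functional appears in [12] for the Euler equations on $\mathbb R^2$.

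## 2 Main Results

### 2.1 Preliminary objects

Integrals and norms of scalar functions are taken on $\Omega$ with respect to $dx\,dy$, unless indicated otherwise. Norms of $u$ are taken on the physical channel or pipe. Note that $|y|\le1$, $|I|\le2$ and $0\le a\le4$. We set

$$
m=\|\omega_{\rm in}\|_1,\qquad \kappa=\frac{3d}{3d+2},\qquad \tau(t)=\int\min\Big\{1,\frac{x^2}{t^2}\Big\}\,|\omega_{\rm in}| .
$$

The function $\tau$ decreases to zero. It is $O(t^{-2})$ if $x^2\omega_{\rm in}\in L^1$.

A *regular solution* is the solution of (1.1) with $\nu>0$ and $\omega_{\rm in}\in C_c^\infty(\Omega)$. By standard parabolic theory it is global and smooth up to the boundary. It decays exponentially in $x$ with its derivatives, locally uniformly in time.

The maximum principle preserves the sign of $\omega$ and the bound $\|\omega\|_\infty\le\|\omega_{\rm in}\|_\infty$. In the pipe it applies because the viscous operator is $\partial_x^2+\partial_r^2+\frac3r\partial_r$; compare [21].

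For $\omega_{\rm in}\in L^1\cap L^\infty$ and $\nu\in[0,1]$, Proposition 2.6 below shows that regular approximations have a unique limit $(\omega^\nu,u^\nu)$, with the velocities converging in $C_{\rm loc}([0,\infty);L^2)$. This is the solution meant below. For $\nu=0$ it is the Yudovich solution [22].

### 2.2 Functionals

The global functionals are

$$
E=\int\psi\,\omega=\int\big(\psi_y^2+a^{-1}\psi_x^2\big),\qquad Z=\int\omega^2,\qquad D=\int\big(\omega_x^2+a\,\omega_y^2\big).
$$

Thus $\|u\|_2^2$ equals $E$ in the channel and $\pi E$ in the pipe. On each cross-section we define

$$
\rho=\int_I\omega\,dy,\qquad j=\int_Iy\,\omega\,dy,\qquad \Theta=\frac12\iint_{I\times I}(y-y')^2\,\omega(x,y)\,\omega(x,y')\,dy\,dy',
$$

$$
P(x)=\int_{-\infty}^x\int_I\psi_x\,\omega\,dy\,dx' .
$$

The interaction functional is

$$
\mathcal M=\iint_{\mathbb R^2}\operatorname{sgn}(x-x')\,j(x)\,\rho(x')\,dx\,dx' .
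$$

### 2.3 Main theorems

**Theorem 2.1.** *There are universal constants $M_0\in(0,1]$ and $c>0$ with the following property. Let $d\in\{1,2\}$ and assume (1.2). Then, for all $\nu\in[0,1]$, the following hold with $C$ depending only on an upper bound for $m$.*

*(i) Uniform inviscid damping:*
$$
\int_0^\infty\|u^\nu(t)\|_2^6\,dt\le C,\qquad \|u^\nu(t)\|_2^2\le C\big(t^{-\frac1{d+2}}+\tau(t)\big)\quad(t\ge1).
$$

*(ii) Enhanced dissipation:*
$$
\|\omega^\nu(t)\|_2^2\le C\,(1+\nu^\kappa t)^{-\frac{3d+2}2}\,e^{-c\nu t}\qquad(t\ge0).
$$

*(iii) Inviscid limit for all time: if $0<\nu\le e^{-e}$ and $L=\log\log(1/\nu)$, then*
$$
\sup_{t\ge0}\|u^\nu(t)-u^0(t)\|_2^2\le C\big(L^{-\frac1{d+2}}+\tau(L)\big).
$$

The second theorem shows that the hypotheses are needed.

**Theorem 2.2.**

*(a) Let $d\in\{1,2\}$ and $\varepsilon>0$. There are $\omega_{\rm in}\in C_c^\infty(\Omega)$ with $-\varepsilon\le\omega_{\rm in}\le0$ and $c>0$ such that $\|u^\nu(t)\|_2\ge c$ whenever $\nu\in[0,1]$ and $\nu t\le c$. For this datum, (i), (ii) and (iii) all fail.*

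*(b) The same conclusion holds for every sufficiently large multiple of a nonzero, nonnegative function in $C_c^\infty(\Omega)$.*

*(c) Let $d=1$. There are $m,c>0$ such that, for each small $\nu>0$, some datum of mass $m$ satisfying (1.2) has $\|\omega^\nu(t)\|_2\ge c$ for all $t\le\nu^{-1/2}$.*

Theorem 2.1 rests on four propositions. The first three concern regular solutions with $\nu\le1$ satisfying (1.2), and their constants depend only on an upper bound for $m$.

**Proposition 2.3 (Section 3.2).** *We have*
$$
\int_0^\infty\!\!\int_{\mathbb R}\Theta\,dx\,dt\le C,\qquad \int_0^\infty E^3\,dt\le C .
$$

**Proposition 2.4 (Section 3.3).** *For $t\ge0$, we have $Z(t)\le C(1+\nu^\kappa t)^{-1/(1-\kappa)}e^{-c\nu t}$.*

**Proposition 2.5 (Section 3.4).** *For $T\ge1$, we have $E(T)\le C\big(T^{-1/3}+\tau(T)+\nu T\big)$.*

**Proposition 2.6 (Section 5.1).** *Let $u,\tilde u$ be the velocities of regular solutions, of any sign, with viscosities $\nu,\tilde\nu\in(0,1]$. Suppose both initial vorticities are bounded by $B$ in $L^2\cap L^\infty$. Then, with $C=C(B)$,*
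$$
\|u(t)-\tilde u(t)\|_2^2\le C\big(\|u(0)-\tilde u(0)\|_2^2+|\nu-\tilde\nu|\big)^{e^{-Ct}} .
$$

*Proof of Theorem 2.1, assuming the propositions.* First consider a regular solution. Part (ii) is Proposition 2.4, and the integral bound in (i) is in Proposition 2.3.

For the pointwise bound, note that both $\frac13$ and $1-\kappa$ are at least $\frac1{d+2}$. If $\nu t\le t^{-(1-\kappa)}$, Proposition 2.5 gives the claim. Otherwise $\nu^\kappa t\ge t^{(1-\kappa)^2}$. Then Lemma 4.1 and Proposition 2.4 give
$$
E(t)\le4Z(t)\le Ct^{-(1-\kappa)} .
$$

For general data, approximate $\omega_{\rm in}$ in $L^1$ by functions in $C_c^\infty(\Omega)$ satisfying (1.2). If $\nu=0$, also let the viscosities tend to zero. By Lemma 4.1 and Proposition 2.6, the velocities converge in $L^2$, locally uniformly in time. The vorticities converge weakly in $L^2$ at each time. Hence (i), (ii) and the estimate of Proposition 2.6 pass to the limit.

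For (iii), let $T=L/(2C)$, with $C\geq1$ the constant of Proposition 2.6. If $T<1$, the claim follows from the uniform bound on $E$. Otherwise, for $t\le T$,
$$
\|u^\nu(t)-u^0(t)\|_2^2\le C\exp\big(-\sqrt{\log(1/\nu)}\big).
$$
For $t\ge T$, apply (i) to $u^\nu$ and $u^0$ separately, and use $\tau(T)\le4C^2\tau(L)$. ∎

## 3 Parabolic Estimates

All solutions in this section are regular. The cross-sectional inequalities that we use are proved in Section 3.5, and the elliptic estimates in Section 4.

### 3.1 Balance laws

**Lemma 3.1.** *We have*
$$
Z'+2\nu D\le0,\qquad Z\le CD,\tag{3.1}
$$
$$
E'=2\int y\,\psi_x\,\omega-2\nu\int a\,\omega^2 .\tag{3.2}
$$
*Suppose $\omega$ has one sign, and let $\phi\ge0$ be a smooth weight whose derivatives grow at most polynomially in $x$. Then*
$$
\frac d{dt}\int\phi\,|\omega|\le\int\Big(\phi_t+(y+\psi_y)\phi_x-\psi_x\phi_y+\nu\phi_{xx}+\nu a\,\phi_{yy}\Big)|\omega|,\tag{3.3}
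$$
*with equality if $\phi=0$ on $\partial\Omega$.*

*Proof.* The field $(y+\psi_y,-\psi_x)$ is divergence free and tangent to $\partial\Omega$. Since $a\omega=0$ on $\partial I$,
$$
\int_If\,(a\omega)_{yy}\,dy=\big[f\,(a\omega)_y\big]_{\partial I}+\int_Ia\,\omega\,f_{yy}\,dy .\tag{3.4}
$$
If $\omega\ge0$, then $(a\omega)_y\geq0$ at the lower endpoint and $(a\omega)_y\leq0$ at the upper one. Taking $f=\phi$ gives (3.3), and the case $\omega\le0$ is the same.

For (3.2), use $E'=2\int\psi\,\omega_t$, take $f=\psi$, and note that $\psi_{xx}+a\psi_{yy}=-a\omega$.

Finally, $\int_I\omega(a\omega)_{yy}\,dy$ equals $-\int_I\omega_y^2\,dy$ in the channel. In the pipe it equals $-\int_Ia\omega_y^2\,dy-2\omega(x,0)^2$. This proves the first part of (3.1). The second is Poincaré's inequality on the physical cross-section, because $a\omega_y^2=\omega_r^2$ in the pipe. ∎

Now let $\omega\ge0$. Define the fluxes and wall terms
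$$
f_k=\int_Iy^k(y+\psi_y)\,\omega\,dy,\qquad s_k=-\nu\big[y^k(a\omega)_y\big]_{\partial I}\qquad(k=0,1).
$$
Integrating (1.1) against $1$ and $y$, and using (3.4), gives
$$
\rho_t+\partial_xf_0=\nu\rho_{xx}-s_0,\qquad j_t+\partial_x(f_1+P)=\nu j_{xx}-s_1 .\tag{3.5}
$$
We have $|j|\le\rho$ and $|s_1|\le s_0$. Therefore
$$
\|\rho(t)\|_{L^1(\mathbb R)}\le m,\qquad \int_0^\infty\!\!\int_{\mathbb R}s_0\,dx\,dt\le m,\qquad |\mathcal M|\le m^2.\tag{3.6}
$$

### 3.2 Proof of Proposition 2.3

Let $M=\|\omega_{\rm in}\|_\infty$. In this subsection, norms of functions of $x$ alone are taken on $\mathbb R$.

**Step 1: The interaction identity.** By (3.5),
$$
\mathcal M'=2\int_{\mathbb R}\big(\rho f_1-jf_0+\rho P\big)\,dx+4\nu\int_{\mathbb R}j\,\rho_x\,dx+W,\qquad |W|\le2m\int_{\mathbb R}s_0\,dx .\tag{3.7}
$$
Symmetrizing in $y$ and $y'$ gives $\rho f_1-jf_0=\Theta+R$, where
$$
R=\frac12\iint_{I\times I}(y-y')\big(\psi_y(x,y)-\psi_y(x,y')\big)\,\omega(x,y)\,\omega(x,y')\,dy\,dy' .
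$$
Lemma 4.2 gives $\rho P\ge0$. By (3.1), the viscous term satisfies
$$
\Big|4\nu\int_{\mathbb R}j\rho_x\,dx\Big|\le8\nu\,Z^{1/2}D^{1/2}\le C\nu D .
$$

**Step 2: The horizontal velocity.** Let $g(x)=\|\psi_{yy}(x,\cdot)\|_{L^2(I)}$. Then
$$
|\psi_y(x,y)-\psi_y(x,y')|\le g(x)\,|y-y'|^{1/2}.
$$
Hölder's inequality for the measure $\omega(x,y)\,\omega(x,y')\,dy\,dy'$ yields $|R|\le g\,\Theta^{3/4}\rho^{1/2}$. Hence
$$
\|R\|_1\le\|g\|_8\,\|\Theta\|_1^{3/4}\,\|\rho\|_4^{1/2}.
$$
Since $\int_I\omega^2dy\le M\rho$, Lemma 4.3 and inequality (3.10) give
$$
\|g\|_8\le C_0M^{1/2}\|\rho\|_4^{1/2},\qquad \rho^4\le128\,M^2\,\Theta.\tag{3.8}
$$
Combining these bounds,
$$
\|R\|_1\le128^{1/4}C_0M\,\|\Theta\|_1 .
$$
We now fix $M_0=1/(8C_0)$, so that $\|R\|_1\le\frac12\|\Theta\|_1$.

**Step 3: Conclusion.** The identity (3.7) becomes
$$
\|\Theta\|_1\le\mathcal M'+C\nu D+2m\int_{\mathbb R}s_0\,dx .
$$
Integrating in time and using (3.1), (3.6) and $Z(0)\le m$, we obtain
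$$
\int_0^\infty\|\Theta\|_1\,dt\le4m^2+Cm .
$$
By Lemma 4.1 and interpolation, $E\le2\|\rho\|_2^2\le2m^{2/3}\|\rho\|_4^{4/3}$. So (3.8) gives $E^3\le Cm^2\|\Theta\|_1$, which proves the second bound. ∎

### 3.3 Proof of Proposition 2.4

Integrate (3.11) over $(T,2T)\times\mathbb R$. Since $Z$ is nonincreasing, Hölder's inequality, (3.1) and Proposition 2.3 give
$$
T\,Z(2T)\le C\Big(\int_T^{2T}\!\!\int_{\mathbb R}\Theta\Big)^{1-\kappa}\Big(\int_T^{2T}D\Big)^{\kappa}\le C\,\nu^{-\kappa}Z(T)^\kappa .
$$
Set $G(T)=(\nu^\kappa T)^{1/(1-\kappa)}Z(T)$. The last inequality becomes
$$
G(2T)\le C_1\,G(T)^\kappa .
$$
For $T\le\nu^{-\kappa}$ we have $G(T)\le m$. Induction on dyadic intervals gives $G\le\max\{m,C_1^{1/(1-\kappa)}\}$ for all $T$. Together with $Z\le m$, this yields the algebraic factor. The exponential factor follows from $Z(t)\le e^{-c\nu t}Z(t/2)$, a consequence of (3.1). ∎

### 3.4 Proof of Proposition 2.5

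Fix $T\ge1$ and consider $0\le t\le T$. By Lemma 4.4 there is $\Lambda=\Lambda(m)$ with $|y+\psi_y|+1\le\Lambda$. Put $S=(\Lambda+1)T$.

**Step 1: The tails.** Let $\chi(s)=(1+e^{-s})^{-1}$, so that $|\chi''|\le\chi'$. For the weights $\phi=\chi(\pm x-\Lambda t-T)$, the right side of (3.3) is nonpositive. Also $\phi\ge\frac12$ where $\pm x\ge S$. Therefore
$$
\int_{|x|\ge S}\omega(t)\le4\int\chi(|x|-T)\,\omega_{\rm in}\le C\big(\tau(T)+e^{-T/2}\big).\tag{3.9}
$$

**Step 2: The pseudo-conformal functional.** Choose a smooth odd function $X$ with $X(x)=x$ on $[-S,S]$ and
$$
0\le X'\le1,\qquad |X|\le2S,\qquad |X''|\le C/S .
$$
Define
$$
\zeta=X(x)-ty,\qquad K=\int\zeta^2\omega,\qquad F=K+t^2E .
$$
Since $|\zeta|\le3S$, inequality (3.3) with $\phi=\zeta^2$ gives
$$
K'\le2\int\zeta\,y\,(X'-1)\,\omega+2\int\zeta X'\psi_y\,\omega+2t\int\zeta\,\psi_x\,\omega+C\nu T^2 .
$$

The first term is at most $6S\int_{|x|\ge S}\omega$. Since $\omega\le1$, the second is at most
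$$
2K^{1/2}E^{1/2}\le K/T+TE .
$$
For the third, Lemma 4.2 and (3.2) give
$$
2t\int\zeta\,\psi_x\,\omega=-2t\int_{\mathbb R}X'P\,dx-2t^2\int y\,\psi_x\,\omega\le-t^2E' .
$$
Adding $(t^2E)'$ and using (3.9), we obtain
$$
F'\le\frac FT+3TE+CT\big(\tau(T)+e^{-T/2}\big)+C\nu T^2 .
$$

**Step 3: Conclusion.** We have $F(0)\le CT^2\tau(T)$. Proposition 2.3 and Hölder's inequality give $\int_0^TE\,dt\le CT^{2/3}$. Grönwall's inequality on $[0,T]$ now yields
$$
T^2E(T)\le F(T)\le C\big(T^2\tau(T)+T^{5/3}+\nu T^3\big).\qquad∎
$$

### 3.5 Technical lemmas: inequalities on a cross-section

**Lemma 3.2.** *Let $\omega\ge0$ be smooth on $\bar I$ and vanish at the wall. Put $z=\int_I\omega^2\,dy$ and $q=\int_Ia\,\omega_y^2\,dy$. Then*
$$
\rho^6\le128\,z^2\,\Theta,\tag{3.10}
$$
$$
z\le C\,\Theta^{1-\kappa}q^\kappa.\tag{3.11}
$$

*Proof.* We may assume $\rho>0$. With $\bar y=j/\rho$, we have $\Theta=\rho\int_I(y-\bar y)^2\omega\,dy$. Splitting $I$ at $|y-\bar y|=\ell$ gives
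$$
\rho\le(2\ell z)^{1/2}+\frac{\Theta}{\rho\,\ell^2}.
$$
The choice $\ell=\rho^2/(8z)$ proves (3.10).

Next, view $\omega$ as a function on the physical cross-section and extend it by zero to $\mathbb R^d$. Nash's inequality [17],
$$
\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\,\|f\|_1^{4/d},
$$
becomes $z^{d+2}\le C\rho^4q^d$. Cubing and inserting (3.10) gives $z^{3d+2}\le C\,\Theta^2q^{3d}$, which is (3.11). ∎

## 4 Elliptic Estimates

For $\omega\in L^2(\Omega)$, let $\psi$ be the finite-energy solution of the Dirichlet problem in (1.1).

### 4.1 Energy and repulsion

**Lemma 4.1.** *We have $E\le2\,\big\|\int_I|\omega|\,dy\big\|_{L^2(\mathbb R)}^2\le4Z$.*

*Proof.* Insert $\sup_y|\psi(x,y)|\le\sqrt2\,\|\psi_y(x,\cdot)\|_{L^2(I)}$ into $E=\int\psi\omega$, and apply Cauchy–Schwarz. ∎

**Lemma 4.2.** *We have $\int\psi_x\,\omega=0$. If $\omega\ge0$, then $P\ge0$.*

*Proof.* The map $\omega\mapsto\psi$ is symmetric on $L^2(\Omega)$ and commutes with translations in $x$. Hence the function $h\mapsto\int\psi(x+h,y)\,\omega(x,y)$ is even. Its derivative at zero is $\int\psi_x\omega$, which therefore vanishes.

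Fix $x_0$ and write $\omega=\omega_L+\omega_R$, with the two parts supported in $\{x\le x_0\}$ and $\{x\ge x_0\}$. Let $\psi_R$ be the stream function of $\omega_R$. The first assertion, applied to $\omega_L$, gives
$$
P(x_0)=\int\partial_x\psi_R\;\omega_L .
$$
For $\lambda<x_0$, consider $\psi_R(2\lambda-x,y)-\psi_R(x,y)$ on $\{x<\lambda\}$. It has zero boundary values and the nonnegative source $\omega_R(2\lambda-x,y)$. Testing its equation with its negative part shows that it is nonnegative.

Since $\psi_R$ is smooth in $\Omega\cap\{x<x_0\}$, letting $x\uparrow\lambda$ gives $\partial_x\psi_R(\lambda,y)\ge0$. Hence $P(x_0)\ge0$. ∎

### 4.2 Maximal regularity

We use the Hilbert space version of Mikhlin's theorem [6, Theorem 6.1.6]. Let $H$ be a Hilbert space and let $\mathfrak m:\mathbb R\setminus\{0\}\to\mathcal L(H)$ be $C^1$, with $\|\mathfrak m(k)\|+\|k\,\mathfrak m'(k)\|$ bounded. Then $\mathfrak m$ is a Fourier multiplier on $L^p(\mathbb R;H)$ for $1<p<\infty$.

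**Lemma 4.3.** *There is a universal $C_0\ge1$ such that*
$$
\|\psi_{yy}\|_{L^8_xL^2_y}\le C_0\|\omega\|_{L^8_xL^2_y}.
$$

*Proof.* Let $A_k=-\partial_y^2+k^2a^{-1}$ on $L^2(I)$, with Dirichlet conditions. Set $\mathfrak m(k)=k^2a^{-1}A_k^{-1}$. The Fourier transform in $x$ gives
$$
\widehat{\psi_{yy}}=(\mathfrak m(k)-1)\,\hat\omega .
$$

We claim that $\|\mathfrak m(k)\|\le1$. Take a real $f\in C_c^\infty(I)$ and let $\varphi=A_k^{-1}f$. Then
$$
\int_If\,\frac\varphi a\,dy=-\int_I\varphi''\,\frac\varphi a\,dy+k^2\int_I\frac{\varphi^2}{a^2}\,dy .
$$
In the channel, the first term on the right is $\int_I(\varphi')^2\,dy\ge0$.

In the pipe, $\varphi$ solves $4y\varphi''=k^2\varphi$ near $y=0$ and vanishes at $0$. Thus $\varphi=y\eta$, with $\eta$ smooth on $[0,1]$ and $\eta(1)=0$. In this case
$$
-\int_0^1\varphi''\,\frac{\varphi}{4y}\,dy=\frac14\int_0^1y\,(\eta')^2\,dy+\frac18\,\eta(0)^2\ge0 .
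$$
In both cases $k^2\|\varphi/a\|_2\le\|f\|_2$, and the claim follows by density.

The resolvent identity
$$
A_k^{-1}-A_l^{-1}=(l^2-k^2)\,A_k^{-1}a^{-1}A_l^{-1}
$$
shows that $\mathfrak m$ is $C^1$ away from zero, with $k\,\mathfrak m'=2\mathfrak m-2\mathfrak m^2$. Mikhlin's theorem applies with $H=L^2(I)$. ∎

**Lemma 4.4.** *If $\|\omega\|_2+\|\omega\|_\infty\le B$, then $\|u\|_2+\|u\|_\infty\le CB$ and $\|\nabla u\|_p\le CpB$ for $2\le p<\infty$.*

*Proof.* Let $Q$ be a section of the physical domain of unit length, and let $Q^*$ be the concentric section of length three. For divergence-free fields tangent to the wall, the classical div–curl estimate, with its linear growth in $p$ (compare [22]), reads
$$
\|\nabla u\|_{L^p(Q)}\le Cp\big(\|\operatorname{curl}u\|_{L^p(Q^*)}+\|u\|_{L^2(Q^*)}\big).
$$
Sum over the sections, using $|\operatorname{curl}u|\le2|\omega|$ and Lemma 4.1. The bound on $\|u\|_\infty$ follows from the case $p=4$ and Sobolev embedding. ∎

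## 5 Comparison Estimates and Lower Bounds

### 5.1 Proof of Proposition 2.6

We follow the argument of Yudovich [22] and Chemin [8]. Let $v,\tilde v$ be the total velocities and let $w=u-\tilde u$. Then
$$
\partial_tw+v\cdot\nabla w+w\cdot\nabla\tilde v+\nabla\Pi=\nu\Delta u-\tilde\nu\Delta\tilde u .
$$
Both $\operatorname{curl}u$ and $\operatorname{curl}\tilde u$ vanish on the wall. Pairing the right side with $w$ therefore gives
$$
-\nu\|\operatorname{curl}w\|_2^2-(\nu-\tilde\nu)\int\operatorname{curl}\tilde u\cdot\operatorname{curl}w\le C|\nu-\tilde\nu| .
$$
By Lemma 4.4, for every $p\ge2$,
$$
\Big|\int(w\cdot\nabla\tilde v)\cdot w\Big|\le C\|w\|_2^2+Cp\,\|w\|_2^{2-2/p}.
$$

Set $Y=(\|w\|_2^2+|\nu-\tilde\nu|)/A$, with $A=A(B)\geq1$ so large that $Y\le e^{-2}$. Then $Y'\le CpY^{1-1/p}$. The choice $p=\log(1/Y)$ gives $Y'\le CY\log(1/Y)$. Hence $Y(t)\le Y(0)^{e^{-Ct}}$. ∎

### 5.2 Proof of Theorem 2.2

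**Parts (a) and (b).** These adapt the Hamiltonian obstruction of [12] to positive viscosity and to the pipe.

Let $\omega_{\rm in}\in C_c^\infty(\Omega)$ have constant sign $\sigma=\pm1$. Let $\phi(y)\ge0$ on $I$ be a quadratic polynomial with $\phi''=-2\sigma$, and put
$$
H=E-\int\phi\,|\omega| .
$$
By (3.2), (3.3) and Lemma 4.2,
$$
H'\ge-8\nu\,\big(Z(0)+m\big).
$$
If $H(0)>0$, then $E(t)\ge H(t)\ge H(0)/2$ for $\nu t\le c$. Letting $\nu\to0$ gives the same bound for $\nu=0$ and all $t$.

This contradicts (i). It contradicts (ii) at $t=c/\nu$ as $\nu\to0$, by Lemma 4.1. It also contradicts (iii), because (3.1) forces $u^\nu(t)\to0$ for each $\nu>0$. So it remains to arrange $H(0)>0$.

For (b), take $\phi=1-y^2$. The energy is quadratic in the amplitude and $\int\phi\,\omega_{\rm in}$ is linear, so $H(0)>0$ at large amplitude.

For (a), fix a nonzero $b\in C_c^\infty(-1,1)$ with $0\le b\le1$. For $\delta\le\frac14$, take
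$$
\phi=\big(y-\tfrac12\big)^2,\qquad \omega_{\rm in}=-\varepsilon\,b(x)\,b\big((y-\tfrac12)/\delta\big).
$$
Then $m=c_1\varepsilon\delta$ and $\int\phi|\omega_{\rm in}|\le\delta^2m$. Test the elliptic equation with a fixed function in $C_c^\infty(\Omega)$ equal to $1$ on $[-1,1]\times[\frac14,\frac34]$. This gives $E(0)\ge c_2m^2$. Hence $H(0)>0$ once $\delta<c_1c_2\varepsilon$.

**Part (c).** Let $h=y+1$ and $\delta=\nu^{1/4}$, and take
$$
\omega_{\rm in}=M_0\,b(\delta x)\,b(h/\delta-2).
$$
Its mass $m$ does not depend on $\nu$. Since $|\psi|\le h^{1/2}\|\psi_y\|_{L^2(I)}$, we have
$$
E(0)\le3\delta\,\|\rho(0)\|_{L^2(\mathbb R)}^2\le C\delta^2 .
$$

Let $t\le\delta^{-2}$, so that $\nu t\le\delta^2$. Combine (3.2) and Lemma 4.2 with (3.3), first for $\phi=h^2$ and then for $\phi=1-y^2$, where equality holds. For small $\delta$ this gives
$$
E+\int h^2\omega\le C\delta^2,\qquad 2\int h\,\omega\ge\int(1-y^2)\,\omega\ge m\delta-C\delta^2\ge\frac{m\delta}2 .
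$$
In particular $\int(h+|\psi_y|)\,\omega\le C\delta$. So (3.3) with $\phi=(1+(x+t)^2)^{1/2}$ gives
$$
\int|x+t|\,\omega\le C/\delta .
$$

Consider the box $\{h\le N\delta,\ |x+t|\le N^2/\delta\}$, whose area is at most $2N^3$. The two moment bounds show that its complement contributes at most $C\delta/N$ to $\int h\omega$. Therefore
$$
\frac{m\delta}4\le\frac{C\delta}N+N\delta\,(2N^3)^{1/2}\,\|\omega(t)\|_2 .
$$
Fixing $N$ large proves (c). ∎
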